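\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\Nc}{{\mathscr N}}
\newcommand{\Hc}{{\mathscr H}}
\newcommand{\Sc}{{\mathscr S}}
\newcommand{\Lc}{{\mathscr L}}
\newcommand{\Vc}{{\mathscr V}}
\newcommand{\Xc}{{\mathscr X}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\Gr}{{\rm Gr}}
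\newcommand{\DR}{{\rm DR}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\un}{{\rm un}}
\newcommand{\rel}{{\rm rel}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large Detection of higher du~Bois and rational singularities by one coefficient}
\smallskip
\centerline{\large of the Hirzebruch-Milnor class, and gaps in the spectrum}
\bigskip\bigskip
\begin{quote}\small
{\bf Abstract.} Maxim, Saito and Yang showed that a hypersurface with projective singular locus is $k$-du~Bois if and only if the first $k+1$ coefficients of its Hirzebruch-Milnor class vanish. We prove that the last of these coefficients suffices for the normalized class, provided that the singular locus has codimension at least $2k-1$. There is a parallel criterion for $k$-rational singularities, and both extend to projective local complete intersections. For the spectral class of a hypersurface, the sum of the coefficients over one interval of length $1/3$ decides whether the minimal exponent exceeds a given number. The main step is an inequality between the spectra of a function and of a general hyperplane section. It implies that consecutive spectral numbers of an isolated singularity of multiplicity $m$ differ by at most $1/\max(m,3)$. The constant $1/3$ and the codimension bounds are optimal, and the criteria fail for compact non-projective singular loci.
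\end{quote}

\sect{Introduction}
Let $X$ be a reduced hypersurface of dimension $d_X$ in a smooth complex algebraic variety $Y$, and let $\alt_X=\min_x\alt_{X,x}$ be its minimal exponent. For $k\in\N$, the singularities of $X$ are $k$-du~Bois, respectively $k$-rational, exactly when
$$\alt_X\ge k+1,\quad\hbox{respectively}\quad\alt_X>k+1,\leqno(1)$$
see \cite{MOPW}, \cite{JKSY}, \cite{FL1}, \cite{MP4}. Let $c_X$ be the codimension of $\Sing X$ in $X$. The two conditions force $c_X\ge2k+1$ and $c_X\ge2k+2$ respectively. This is also true for local complete intersections, see \cite{MP3}, \cite[Cor.\,1.3]{CDM}.

Maxim, Saito and Yang \cite{MSY} attach to $X$ the normalized and unnormalized {\it Hirzebruch-Milnor classes} $M_y(X)$, $M_y^{\un}(X)\in H^{\rm BM}_{2\bullet}(\Sing X,\Q)[y]$. We indicate the coefficient of $y^p$ by a superscript $(p)$ and the part of homological degree $2j$ by a subscript, so that
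$$M^{\un}_y(X)_{2j}=(1+y)^jM_y(X)_{2j}.\leqno(2)$$
The monodromy refines $M_y(X)$ to the {\it spectral class} $M_t^{\rm sp}(X)=\sum_{\be\in\Q}M(X)^{[\be]}t^{\be}$, with
$$(-1)^pM_y(X)^{(p)}=\textstyle\sum_{p\le\be<p+1}M(X)^{[\be]}.\leqno(3)$$
Assume that $\Sing X$ is projective. Theorems 1--3 of \cite{MSY}, which build on \cite{MSS3} and \cite{MY}, give the equivalences
$$\begin{aligned}X\hbox{ is $k$-du~Bois}&\iff M_y(X)^{(p)}=0\ \hbox{ for all }p\le k,\\
X\hbox{ is $k$-rational}&\iff M^{\un}_y(X)^{(p)}=0\ \hbox{ for all }p\ge d_X-k,\\
\alt_X>\al&\iff M(X)^{[\be]}=0\ \hbox{ for all }\be\le\al.\end{aligned}\leqno(4)$$
Dirks, Maxim and Olano \cite{DMO} obtained criteria of the same form for local complete intersections of codimension $r$ with log canonical threshold greater than $r-1$. For isolated singularities see also \cite[Thm.\,5.1]{FL2}. These results locate the {\it first} nonzero coefficient, so they need the vanishing of a whole initial segment of coefficients. We show that the later coefficients cannot vanish either.

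\hd{Theorem 1.} {\it Let $X$ be a reduced hypersurface with $\Sing X$ projective, and $k\in\N$. Then $X$ is $k$-du~Bois if and only if
$$c_X\ge2k-1\quad\hbox{and}\quad M_y(X)^{(k)}=0.\leqno(5)$$
If $c_X\ge2k-1$ and $X$ is not $k$-du~Bois, the dimension of the non-$k$-du~Bois locus is the largest $j$ with $M_y(X)^{(k)}_{2j}\ne0$.}

\hd{Theorem 2.} {\it Under the same assumptions, $X$ is $k$-rational if and only if
$$c_X\ge2k\quad\hbox{and}\quad M_y(X)^{(d_X-k-j)}_{2j}=0\quad(\forall\,j).\leqno(6)$$
If $c_X\ge2k$ and $X$ is not $k$-rational, the dimension of the non-$k$-rational locus is the largest $j$ for which this vanishing fails.}

\medskip
Thus only one coefficient is used in each homological degree. By (3), condition (5) involves the exponents in an interval of length 1. A shorter interval is enough.

\hd{Theorem 3.} {\it Let $X$ be a reduced hypersurface with $\Sing X$ projective, and let $\al\in\Q$ satisfy $\al<\frac{c_X+1}2+\frac13$. Then $\alt_X>\al$ if and only if
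$$\textstyle\sum_{\al-1/3<\be\le\al}M(X)^{[\be]}=0.\leqno(7)$$
If $\alt_X\le\al$, the highest nonzero part of this sum has degree $2\dim\{x\mid\alt_{X,x}\le\al\}$.}

\medskip
These theorems rest on a local statement. We state it here for isolated singularities. The version for non-isolated ones is given in Propositions 1.4 and 1.5. For an interval $I$, let $\nu_fI$ be the number of spectral numbers of $f$ in $I$, counted with multiplicity, where the spectrum in $n$ variables is normalized to lie in $(0,n)$.

\hd{Theorem 4.} {\it Let $f$ be a polynomial in $n\ge2$ variables with an isolated singularity of multiplicity $m\ge2$ at $0$, and let $g$ be its restriction to a general hyperplane through $0$. Then
$$\nu_f\bigl(\al-\tfrac1m,\al\bigr]\ \ge\ \nu_g\bigl(\al-1,\al-\tfrac1m\bigr]\quad(\forall\,\al\in\Q).\leqno(8)$$
Any two consecutive spectral numbers of $f$ differ by at most $1/\max(m,3)$.}

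\medskip
Taking $\al=\alt_g+1/m$ in (8), we recover the inequality $\alt_f\le\alt_g+1/m$ of Dirks and Musta\c t\u a \cite{DM}. To prove (8), we express the spectrum by relative logarithmic forms on a resolution, in the spirit of Chen and Musta\c t\u a \cite{CM}. We then twist these forms by a variable power of a general linear form.

For a projective local complete intersection $X$, one has the intrinsic class $M_y(X)\in H_{2\bullet}(X,\Q)[y]$. It is the difference between the virtual Hirzebruch class and the Hirzebruch class, see \cite{BSY}, \cite{MSS1} and (3.3.1).

\hd{Theorem 5.} {\it With this class, Theorems $1$ and $2$ hold for every reduced projective local complete intersection $X$ of pure dimension $d_X$.}

\medskip
No condition on the log canonical threshold is needed here. The proof adapts to non-isolated singularities the semicontinuity principle of Varchenko \cite{Va} and Steenbrink \cite{St}, see also \cite{ES}. We do not prove an analogue of Theorem~3 in higher codimension.

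The hypotheses are sharp in the following sense.

\hd{Proposition 1.} {\it The length $1/3$ in $(7)$ cannot be decreased, and the bounds involving $c_X$ in Theorems $1$--$3$ cannot be relaxed. For every $k\ge1$, Theorem $1$ is false for the unnormalized class.}

\hd{Proposition 2.} {\it For every $k\in\N$ there is a reduced hypersurface $X$ which is not du~Bois, such that $\Sing X$ is a smooth compact threefold and}
$$M(X)^{[\be]}=0\ \ (\be\le k+1),\qquad M_y^{\un}(X)^{(p)}=0\ \ (p\ge d_X-k)\quad\hbox{\it in }H_{2\bullet}(\Sing X,\Q).$$

\hd{Remark 1.} The failure of the criteria in the compact case is pointed out in \cite[Remark 1]{MSY}. The example given there concerns one homological degree and the image in $H_{2\bullet}(X,\Q)$. An example in the homology of $\Sing X$ is left open in \cite[Remark 2.3]{MSY}. Proposition~2 provides one, in all degrees at once.

\medskip
Section 1 contains the local results. Theorems 1--3 are deduced in Section 2, and Theorem 5 is proved in Section 3. The examples are in Section 4.

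\bigskip\centerline{Contents}\medskip
1. Gaps in the spectrum\par
2. Proofs of the criteria for hypersurfaces\par
3. Local complete intersections\par
4. Optimality

\sect{1. Gaps in the spectrum}
This section establishes (8) and the bound on gaps for the part of the spectrum that is concentrated at one point. Throughout, $Y$ is smooth and affine of dimension $n\ge1$, and is shrunk freely around a point $x$ with maximal ideal $\mm$.

\hd{1.1. Truncated spectrum.} We say that a filtered left $\D_Y$-module $(\M,F)$ with $F_{-1}\M=0$ is {\it of Hodge type} if, up to a shift of $F$, it is an eigenspace of a finite order automorphism of a mixed Hodge module.

\hd{Lemma 1.1.} {\it If $(\M,F)$ is of Hodge type and $F_k\M$ is supported at $x$, then the coefficients of $t^0,\dots,t^k$ in $(1-t)^n\sum_{q\le k}(\dim\Gr^F_q\M)\,t^q$ are nonnegative.}

\pf Using the weight filtration and the decomposition by strict support \cite{Sa1}, \cite{Sa2}, we may assume that $\M$ has strict support $Z$. If $Z\ne\{x\}$, no nonzero section of $\M$ is supported at $x$, so $F_k\M=0$. If $Z=\{x\}$, then $\M=H\otimes\C[\partial_1,\dots,\partial_n]$ for a filtered vector space $H$, and the coefficients are the $\dim\Gr^F_qH$.\qed

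\medskip
Let $0\ne f\in\mm$, with divisor $X$ not necessarily reduced. Let $\B_f=\OO_Y[\partial_t]$ be the direct image of $\OO_Y$ by the graph embedding. It has the filtration $F$ by the order in $\partial_t$ and the Kashiwara-Malgrange filtration $V$. Let $\Vt$ be the microlocal $V$-filtration on $\OO_Y$. We use the following known facts.

\smallskip\noindent
(a) The vanishing cycle modules $\Gr_V^a\B_f$ $(0\le a<1)$ are of Hodge type, and
$$\Gr^F_q\Gr_V^{\ga}\B_f=\Gr_{\Vt}^{\ga+q}\OO_Y\ \ (\ga<1),\qquad\alt_{f,y}=\min\{\be\mid(\Gr^{\be}_{\Vt}\OO_Y)_y\ne0\}>0,$$
see \cite{Sa3}, \cite{Sa4}, \cite[1.2--3]{MSY}. The jumps of $\Vt$ lie in $e^{-1}\Z$ for some integer $e$.

\smallskip\noindent
(b) If $H$ is a general member of a base point free linear system, then $\Gr^{\be}_{\Vt}\OO_H=\OO_H\otimes\Gr^{\be}_{\Vt}\OO_Y$, see \cite{DMST}, \cite{SY}.

\smallskip\noindent
(c) The minimal exponent at $x$ does not increase under restriction to a smooth subvariety not contained in $X$. If $f\in\mm^m$ with $m\ge2$, then $\alt_{f,x}\le n/m$. Moreover $\alt_{f+h,x}\le\alt_{f,x}+\alt_{h,x}$ for $h\in\mm$ with $h,f+h\ne0$. See \cite[Thm.\,E, Prop.\,6.6]{MP2}.

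\hd{Definition 1.1.} Let $\al\in\Q$. We call $f$ {\it $\al$-isolated} if $\alt_{f,y}>\al$ for all $y\in X\setminus\{x\}$ near $x$. In this case we define integers $n_{f,\be}$ for $\be\le\al$ by
$$\textstyle\sum_{\be\le\al}n_{f,\be}\,t^{\be}\equiv(1-t)^n\sum_{\be\le\al}(\dim\Gr^{\be}_{\Vt}\OO_Y)\,t^{\be}\leqno(1.1.1)$$
modulo terms of exponent greater than $\al$. Set $\nu_fI=\sum_{\be\in I}n_{f,\be}$ and $N_f(\be)=\nu_f(-\infty,\be]$.

\medskip
For an isolated singularity the vanishing cycle modules are supported at $x$. The proof of Lemma~1.1 then shows that the $n_{f,\be}$ are the multiplicities of the usual spectrum. In general, (a) and Lemma~1.1 give
$$n_{f,\be}\ge0\ \ (\be\le\al),\qquad n_{f,\be}>0\ \hbox{ if }\be=\alt_{f,x}\le\al.\leqno(1.1.2)$$

\hd{1.2. Relative logarithmic forms.} We may assume that $df\ne0$ outside $X$. Let $\pi:\Yt\to Y$ be a projective log resolution of $X$ which is an isomorphism over $Y\setminus X$. Set $D=\pi^*X$ and $E=D_{\rm red}$. The section $df/f$ of $\Om^1_{\Yt}(\log E)$ has no zeros. Let $\Om^p_{\rel}$ be the $p$th exterior power of the quotient bundle. There is a perfect pairing
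$$\Om_{\rel}^{n-1-p}\otimes\Om^p_{\rel}\to\omega_{\Yt}(E),\qquad\eta\otimes\xi\mapsto\tfrac{df}f\wedge\eta\wedge\xi.\leqno(1.2.1)$$
For $\be\in\Q$, consider the following complexes, with differential $df\wedge$ and with $j$-forms in degree $j$:
$$A^Y_{\be}=\bigl(\Om_Y^j\bigr)_{0\le j\le\be},\qquad T^Y_{\be}=\bigl(\Om^j_{\Yt}(\log E)(\fl{(\be-j)D})\bigr)_{0\le j\le\be}.$$
Let $C^Y_{\be}$ be the cone of the pullback morphism $A^Y_{\be}\to R\pi_*T^Y_{\be}$.

\hd{Proposition 1.2.} {\it If $f$ is $\al$-isolated and $\be\le\al$, then the cohomology of $C^Y_{\be}$ is supported at $x$, and $(-1)^{n-1}\chi(C_{\be}^Y)=N_f(\be)$.}

\pf We may assume $\be=p+a$ with $p\in\N$ and $a\in[0,1)$. For a filtered $\D$-module with $F_{-1}=0$, write
$$K_p(\M)=\bigl[\Om^{n-p}\otimes\Gr_0^F\M\to\cdots\to\Om^n\otimes\Gr^F_p\M\bigr]\leqno(1.2.2)$$
for the graded de Rham complex, with last term in degree $0$. On $\Yt$, the map $\frac{df}f\wedge$ into the first term gives a quasi-isomorphism
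$$\Om_{\rel}^{n-1-p}(-E-\fl{aD})[p]\to K_p(V^{>a}\B_{f\circ\pi}),\leqno(1.2.3)$$
compare \cite[Section 4]{CM}. Indeed, $\Gr^F_qV^{>a}\B_{f\circ\pi}=J^q\OO(-\fl{aD})$ by \cite[Prop.\,3.5]{Sa2}, where $J$ is the Jacobian ideal of $f\circ\pi$. In local coordinates with $f\circ\pi=x_1^{a_1}\cdots x_r^{a_r}$, the Rees algebra of $J$ is the coordinate ring of the integral complete intersection
$$x_1\xi_1/a_1=\cdots=x_r\xi_r/a_r,\qquad\xi_{r+1}=\cdots=\xi_n=0$$
in $T^*\Yt$. These equations form a basis of the dual of $\Om^1_{\rel}$, and their Koszul complex gives (1.2.3).

By \cite[3.3.17, 5.3.1]{Sa1}, the direct image of $(\B_{f\circ\pi};F,V)$ is bistrict. Its cohomology is the sum of $\B_f$ and of modules supported on $\{t=0\}$, and $V^{>0}$ vanishes on the latter. Hence
$$K_p(V^{>a}\B_f)\cong R\pi_*\Om_{\rel}^{n-1-p}(-E-\fl{aD})[p].$$
Now apply $R{\mathcal H}om(-,\omega_Y)$ to the exact sequence
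$$0\to K_p(V^{>a}\B_f)\to K_p(\B_f)\to Q\to0,\qquad Q=K_p(\B_f/V^{>a}\B_f).$$
The middle term is the Koszul complex of $df$ on forms of degree at least $n-p$, so its dual is $A^Y_{\be}$. By (1.2.1) and Grothendieck duality, the dual of the first term is $R\pi_*\Om_{\rel}^p(\fl{aD})[-p]\cong R\pi_*T_{\be}^Y$.

We thus get a morphism $A^Y_{\be}\to R\pi_*T^Y_{\be}$ with cone $R{\mathcal H}om(Q,\omega_Y)[1]$. Over $Y\setminus X$ it is the pullback, up to sign. Its source has cohomology in degrees $\le p$, and its target in degrees $\ge p$, with torsion-free $p$th cohomology. Such a morphism is determined by its restriction to a dense open set. So it is the pullback everywhere, up to sign.

Finally, $Q$ has a finite filtration with quotients $K_p(\Gr_V^{\ga}\B_f)$ for $\ga\le a$. By (a), these are supported at $x$ and have Euler characteristic $n_{f,\ga+p}$. Duality multiplies Euler characteristics by $(-1)^n$, and the assertion follows.\qed

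\hd{1.3. Twisting along a hyperplane.} Assume that $n\ge2$ and $f$ is $\al$-isolated. Choose $\pi$ so that $\mm\OO_{\Yt}=\OO(-G)$ for a divisor $G$. Let $\ell$ be a general linear combination of generators of $\mm$, and set $H=\{\ell=0\}$, $g=f|_H$. By (b), applied on $Y\setminus\{x\}$, the function $g$ is $\al$-isolated.

By Bertini's theorem, $\pi^*H=G+\Ht$, where $E+\Ht$ is a reduced divisor with simple normal crossings and $\Ht\to H$ is a log resolution of $g$. We use it to define $A^H_{\be}$, $T^H_{\be}$ and $C^H_{\be}$. We may assume $dg\ne0$ on $H\setminus X$. Then $df/f$ is a nowhere vanishing section of $\Ot^1$, where
$$\Ot^j=\Om^j_{\Yt}(\log(E+\Ht)).$$
For rational numbers $\be\ge0$ and $c\in[0,1]$, define complexes with differential $df\wedge$ by
$$A_{\be}=\bigl(\Om_Y^j(\log H)\bigr)_{0\le j\le\be},\qquad T_{\be,c}=\bigl(\Ot^j(\fl{(\be-j)D+cG})\bigr)_{0\le j\le\be}.$$
Using local hypercohomology at $x$, set
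$$L_{\be,c}={\rm Ker}\bigl(\HH^n_x(A_{\be})\to\HH^n_x(R\pi_*T_{\be,c})\bigr).$$

\hd{Lemma 1.3a.} {\it For $0\le\be\le\al$, we have}
$$\dim L_{\be,0}=N_f(\be)+N_g(\be-1),\qquad\dim L_{\be,1}=N_f(\be)+N_g(\be).$$

\pf Let $c\in\{0,1\}$, and let $C$ be the cone of $A_{\be}\to R\pi_*T_{\be,c}$. The residue and the restriction give exact sequences, compatible with pullback:
$$\begin{aligned}&0\to A^Y_{\be}\to A_{\be}\to A^H_{\be-1}[-1]\to0,&\quad&0\to T^Y_{\be}\to T_{\be,0}\to T^H_{\be-1}[-1]\to0,\\
&0\to A_{\be}\xrightarrow{\ell}A^Y_{\be}\to A^H_{\be}\to0,&&0\to T_{\be,1}\xrightarrow{\ell}T^Y_{\be}\to T^H_{\be}\to0.\end{aligned}$$
By Proposition 1.2 for $f$ and $g$, the cohomology of $C$ is supported at $x$, and $(-1)^{n-1}\chi(C)$ is the asserted number. It remains to show that $C\cong L_{\be,c}[1-n]$.

Let $\Delta$ be any rational linear combination of the principal divisors $X$ and $H$. The local vanishing theorem \cite[Cor.\,C]{MP1}, applied to $N(X+H)-\Delta$ for a large integer $N$, states that
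$$R^i\pi_*\Ot^j(\fl{\pi^*\Delta})=0\quad(i+j>n).\leqno(1.3.1)$$
The $\omega_{\Yt}$-dual of $\Ot^j(\fl{\pi^*\Delta})$ is $\Ot^{n-j}(\fl{\pi^*\Delta'})$, where $\Delta'=-\Delta-\ep(X+H)$ and $0<\ep\ll1$. So local duality gives
$$\HH^i_x\bigl(R\pi_*\Ot^j(\fl{\pi^*\Delta})\bigr)=0\quad(i+j<n).\leqno(1.3.2)$$
Both statements apply to $\Ot^j(\fl{sD+cG})$ for every $s\in\Q$. For $c=1$ we take $\Delta=(s+\ep)X+(1-\ep)H$ and use $D\ge G$.

Extend $T_{\be,c}$ to all $j\le n$ by the same formula. The extended complex is acyclic, since $df/f$ has no zeros. Applying (1.3.1) to the added terms, we get $R^i\pi_*T_{\be,c}=0$ for $i\ge n$. Thus $C$ has no cohomology in degrees $\ge n$.

For $i<n$, we have $\HH^i_x(R\pi_*T_{\be,c})=0$ by (1.3.2), and $\HH^i_x(A_{\be})=0$ because the terms of $A_{\be}$ are locally free. As $C$ is supported at $x$, its cohomology therefore vanishes in degrees $<n-1$ and equals $L_{\be,c}$ in degree $n-1$.\qed

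\medskip
The next lemma is needed when $\be$ crosses an integer.

\hd{Lemma 1.3b.} {\it Let $c\in[0,1)\cap\Q$ and $\Sc=\Om^p_{\Yt}(\log(G_{\rm red}+\Ht))(\fl{cG})$. The pullback $\Om_Y^p(\log H)\to R\pi_*\Sc$ has a left inverse, and the natural morphism $R\pi_*\Sc\to R\pi_*\Ot^p(\fl{cG})$ factors through $\Om^p_Y(\log H)$.}

\pf Let $\Lc=\OO\,\ell^c$ on $Y\setminus H$. It is an eigenspace of the variation of Hodge structure given by a cyclic covering, and all the operations below are performed equivariantly on mixed Hodge modules. Let $\Nc$ be the open direct image of $\Lc$ on $Y$. Let $\Nc_1$ and $\Nc_2$ be the open direct images on $\Yt$ of its pullbacks to $\Yt\setminus\pi^{-1}(H)$ and to $\Yt\setminus(E\cup\Ht)$.

By \cite[Prop.\,3.11]{Sa2}, their filtered de Rham complexes are the logarithmic complexes of the Deligne extensions with residues in $[0,1)$. So the functor $\Gr_F^p\DR(-)[p-n]$ sends $\Nc$, $\Nc_1$, $\Nc_2$ to $\Om_Y^p(\log H)$, $\Sc$, $\Ot^p(\fl{cG})$ respectively.

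The trace $\pi_*\pi^*\Lc\to\Lc$ over $Y\setminus H$ induces a morphism $\pi_*\Nc_1\to\Nc$. Since $\pi_*\Nc_2$ is the open direct image from $Y\setminus(X\cup H)$, morphisms to it correspond bijectively to morphisms over that open set. Hence $\pi_*\Nc_1\to\pi_*\Nc_2$ factors through the trace. Apply $\Gr_F^p\DR$, which commutes with $\pi_*$. The trace becomes a left inverse of the pullback, because the composite is an endomorphism of a locally free sheaf which is generically the identity.\qed

\hd{1.4. The hyperplane inequality.} We keep the assumptions of 1.3.

\hd{Proposition 1.4.} {\it If $f\in\mm^m$ with $m\ge2$, then $\nu_f(\al-\frac1m,\al]\ge\nu_g(\al-1,\al-\frac1m]$.}

\pf Set $\be=\al-1/m$. By (1.1.2) we may assume $\be\ge0$. By Lemma 1.3a, the assertion is then
$$\dim L_{\be,1}\le\dim L_{\al,0}.\leqno(1.4.1)$$
The hypothesis gives $D\ge mG$. If $\fl{\be}=\fl{\al}$, then $A_{\be}=A_{\al}$ and $T_{\be,1}\subset T_{\al,0}$, so $L_{\be,1}\subset L_{\al,0}$.

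Otherwise $\be<p\le\al$ for an integer $p\ge1$. Set $c=m(\al-p)\in[0,1)$. Then
$$\be D+G\le pD+cG\le\al D.\leqno(1.4.2)$$
The second inequality gives $L_{p,c}\subset L_{\al,0}$. So it is enough to lift each $u\in L_{\be,1}$ to an element of $L_{p,c}$.

Let $\Sc$ be as in Lemma 1.3b. The map $df\wedge$ sends the last term of $T_{\be,1}$ into $\Ot^p(\fl{(\be-p)D+G})$. This sheaf is contained in $\Sc$. Indeed, the twisting divisor is at most $\fl{cG}$ by (1.4.2), and its coefficients are negative along the components of $E$ not contained in $G$. We can therefore add $\Sc$ to $T_{\be,1}$ in degree $p$, and we obtain a subcomplex $T'\subset T_{p,c}$. Pullback gives a morphism of triangles
$$\begin{array}{ccccc}\Om^p_Y(\log H)[-p]&\to&A_p&\to&A_{\be}\\ \downarrow&&\downarrow&&\downarrow\\ R\pi_*\Sc[-p]&\to&R\pi_*T'&\to&R\pi_*T_{\be,1}.\end{array}$$

The boundary of $u$ in $H_x^{n+1-p}(\Om_Y^p(\log H))$ is killed by the left vertical map. That map has a left inverse, so the boundary is zero, and $u$ lifts to some $v\in\HH^n_x(A_p)$.

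The image of $v$ in $\HH_x^n(R\pi_*T')$ comes from an element $w\in\HH^{n-p}_x(R\pi_*\Sc)$. By Lemma 1.3b, the map from this group to $\HH_x^{n-p}(R\pi_*\Ot^p(\fl{cG}))$ factors through $H^{n-p}_x(\Om_Y^p(\log H))$, which vanishes since $p\ge1$. So $w$, and hence $v$, maps to zero in $\HH^n_x(R\pi_*T_{p,c})$. Thus $v\in L_{p,c}$, and (1.4.1) follows.\qed

\hd{1.5. The bound on gaps.} We now allow any $n\ge1$.

\hd{Proposition 1.5.} {\it Let $f$ be $\al$-isolated. Assume either that $f\in\mm^m$ with $m\ge2$, or that $m=3$. If $\alt_{f,x}\le\al<\frac n2+\frac1m$, then $\nu_f(\al-\frac1m,\al]>0$.}

\pf Suppose first that $f\in\mm^m$. We use induction on $n$. If $n=1$, then $f=z^e$ in a local coordinate, with $e\ge m$ and $1/e\le\al<1$. The spectral number $\fl{e\al}/e$ lies in the interval.

Let $n\ge2$. By (1.1.2) we may assume $\alt_{f,x}\le\al-\frac1m$, and then $\alt_{g,x}\le\al-\frac1m$ by (c). By Proposition 1.4 it suffices to show that $\nu_g(\al-1,\al-\frac1m]>0$. If $\alt_{g,x}>\al-1$, this follows from (1.1.2). Otherwise set $\al'=\al-1+\frac1m$. Since $m\ge2$, we have
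$$\alt_{g,x}\le\al'<\tfrac{n-1}2+\tfrac1m,\qquad\al'\le\al-\tfrac1m.$$
The inductive hypothesis gives $\nu_g(\al-1,\al']>0$, as required.

Now let $m=3$, with $f$ arbitrary. As $\alt_{f,x}$ is finite, $f\in\mm^2$. By the splitting lemma we have, \'etale locally,
$$f=f_0(x_1,\dots,x_{n-\rho})+z_1^2+\cdots+z_{\rho}^2,\qquad f_0\in\mm^3.$$
If $f_0=0$, the minimal exponent is $\rho/2$ along the whole singular locus. Since $f$ is $\al$-isolated, we get $\rho=n$, and $n/2$ lies in the interval. If $f_0\ne0$, the Thom-Sebastiani theorem \cite[3.2]{MSS2} states that $\Gr_{\Vt}\OO_Y$ is the graded external product of the corresponding modules for the two summands. Hence $f_0$ is $(\al-\rho/2)$-isolated and $n_{f,\be}=n_{f_0,\be-\rho/2}$. The first case applies to $f_0$.\qed

\hd{Proof of Theorem 4.} An isolated singularity is $\al$-isolated for every $\al$, so (8) is Proposition 1.4. Let $\ga<\ga'$ be consecutive spectral numbers. By the symmetry of the spectrum we may assume $\ga<n/2$. Put $m'=\max(m,3)$. Proposition 1.5, applied to $m'$ and $\al=\ga+1/m'$, gives $\ga'\le\ga+1/m'$.\qed

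\sect{2. Proofs of the criteria for hypersurfaces}
We express the highest-dimensional part of the normalized class by the truncated spectra of transversal slices, and then apply Proposition 1.5.

\hd{2.1. Leading terms.} Let $X\subset Y$ be as in the introduction, and set $d_Y=d_X+1$. We recall the definition in \cite[1.1, 1.4]{MSY}. For $\be=p+a$ with $p\in\Z$, $a\in[0,1)$ and $\lambda=e^{2\pi ia}$, the coefficient of $t^{\be}$ in the unnormalized spectral class is
$$(-1)^{d_X}\textstyle\sum_i\,td_*\bigl[\Gr^p_F\DR_Y(\Gr^W_i\Vc_X^{\{\lambda\}})\bigr].\leqno(2.1.1)$$
Here $\Vc_X^{\{\lambda\}}$ is locally the $\lambda$-eigenspace of the vanishing cycle module, and $W$ is the monodromy filtration. The normalized class is obtained by dividing the part of degree $2j$ by $(1-t)^j$.

Locally, let $K^{[\be]}=K_p(\Gr_V^a\B_f)$, as in (1.2.2). Its term of degree $-j$ is $\Om_Y^{d_Y-j}\otimes\Gr_{\Vt}^{\be-j}\OO_Y$. By \cite[(1.1.3), (1.1.5), (1.2.5)]{MSY}, we have locally
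$$\begin{aligned}\Gr_F^p\DR_Y(\Vc_X^{\{\lambda\}})&\cong R{\mathcal H}om(K^{[\be]},\omega_Y[d_Y]),\\ \textstyle\bigoplus_{\lambda}\Gr_F^{d_X-q}\DR_Y(\Vc_X^{\{\lambda\}})&\cong\textstyle\bigoplus_{q<\be\le q+1}K^{[\be]}.\end{aligned}\leqno(2.1.2)$$
These isomorphisms are compatible with the monodromy filtrations.

Fix $\al$, and set $Z_{\al}=\{x\mid\alt_{X,x}\le\al\}$. The $K^{[\be]}$ with $\be\le\al$ are supported on $Z_{\al}$. Let $\delta=\dim Z_{\al}$, and let $S$ run over the $\delta$-dimensional components of $Z_{\al}$. On an affine open set meeting $S$, cut by $\delta$ general hyperplanes. Let $f_S$ be the resulting germ of an equation of $X$ at a point of $S$. By 1.1(b), it is $\al$-isolated, with minimal exponent at most $\al$, in
$$n=d_Y-\delta\ge c_X+1\leqno(2.1.3)$$
variables.

\hd{Proposition 2.1.} {\it For $\be\le\al$ and $q+1\le\al$, we have
$$\begin{aligned}M(X)^{[\be]}_{2\delta}&=(-1)^{d_X-\delta}\textstyle\sum_Sn_{f_S,\be}\,[S],\\ M_y(X)^{(d_X-q-\delta)}_{2\delta}&=(-1)^q\textstyle\sum_S\nu_{f_S}(q,q+1]\,[S].\end{aligned}$$
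The classes $M(X)^{[\be]}_{2j}$ and $M_y(X)^{(d_X-q-j)}_{2j}$ vanish for $j>\delta$, and for all $j$ if $Z_{\al}=\emptyset$.}

\pf For a class in $K_0(Z_{\al})$, the Todd transformation vanishes in degrees above $2\delta$. In degree $2\delta$ it is the cycle given by the multiplicities along the $S$, see \cite[Thm.\,18.3]{Fu}. Let $\mu_{\be}$ be the multiplicity of $K^{[\be]}$ along $S$. By 1.1(b) and (1.1.1), modulo terms of exponent greater than $\al$,
$$\textstyle\sum_{\be}\mu_{\be}t^{\be}\equiv(1-t)^{d_Y}\sum_{\be}{\rm length}_S(\Gr_{\Vt}^{\be}\OO_Y)\,t^{\be}\equiv(1-t)^{\delta}\sum_{\be}n_{f_S,\be}\,t^{\be}.$$
Duality multiplies $\mu_{\be}$ by $(-1)^{\delta}$, and normalization removes the factor $(1-t)^{\delta}$. This proves the assertions on $M(X)^{[\be]}$.

By the second line of (2.1.2), the coefficient of $(-y)^q$ in $y^{d_X}M^{\un}_{1/y}(X)$ comes from a class in $K_0(Z_{\al})$ with multiplicity $\sum_{q<\be\le q+1}\mu_{\be}$ along $S$. By (2),
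$$y^{d_X}M^{\un}_{1/y}(X)_{2j}=(1+y)^j\textstyle\sum_qM_y(X)^{(d_X-q-j)}_{2j}\,y^q.\leqno(2.1.4)$$
The remaining assertions follow on putting $t=-y$.\qed

\hd{2.2. Proofs of Theorems 1, 2 and 3.} The necessity of (5), (6) and (7) follows from (1), the bounds on $c_X$ recalled after (1), and the case $Z_{\al}=\emptyset$ of Proposition 2.1.

For the other assertions, assume $Z_{\al}\ne\emptyset$. A nonzero effective cycle on the projective variety $\Sing X$ has positive degree, so its homology class is nonzero. By Proposition 2.1, it suffices to show that $\nu_{f_S}I>0$ for the relevant interval $I$.

For Theorem 3, we have $I=(\al-\frac13,\al]$, and $\al<\frac n2+\frac13$ by (2.1.3). So Proposition 1.5 applies.

For Theorem 1, take $\al=k+1-\ep$ with $0<\ep\ll1$. Then $Z_{\al}$ is the non-$k$-du~Bois locus, and $I=[k,\al]$ by (3). If $\alt_{f_S}\ge k$, we use (1.1.2). Otherwise we apply Proposition 1.5 to $k+\frac13-\ep$ in place of $\al$. This is allowed since $n\ge2k$, and there are no exponents in $(k-\ep,k)$.

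For Theorem 2, take $\al=k+1$ and $I=(k,k+1]$. If $\alt_{f_S}>k$, we use (1.1.2). Otherwise we apply Proposition 1.5 to $k+\frac13$, which is allowed since $n\ge2k+1$.\qed

\sect{3. Local complete intersections}
Here the hyperplane inequality is replaced by a deformation argument. The two cases are treated together: {\it $k$-good} means $k$-du~Bois in the first case and $k$-rational in the second. Every germ is $(-1)$-good by convention.

\hd{3.1. Local invariants.} Let $X\subset Y$ be a reduced local complete intersection of pure dimension $d$ and codimension $r$, with ideal $I_X$, and set $n=d+r$. Let $\Hc_X={\mathcal H}^r_X(\OO_Y)$, and let $O_q\subset\Hc_X$ be the subsheaf annihilated by $I_X^{q+1}$. Then $F_q\Hc_X\subset O_q$ and $F_{-1}\Hc_X=0$, see \cite{MP3}.

Let $\Hc'_X$ be the filtered $\D_Y$-module underlying $\Q_X^H[d](-r)$. There is a canonical morphism $\Hc'_X\to\Hc_X$, with image $W_{n+r}\Hc_X$ and kernel $W_{n+r-1}\Hc'_X$, see \cite[2.1]{CDM}. Set $\M_X=\Hc_X$ in the du~Bois case and $\M_X=\Hc'_X$ in the rational case. We get maps
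$$u_q:F_q\M_X\to O_q.$$
By \cite[Thm.\,F]{MP3} and \cite[Thms.\,1.1, 1.4]{CDM},
$$X\hbox{ is $k$-good}\iff u_q\hbox{ is surjective for all }q\le k.\leqno(3.1.1)$$
Moreover,
$$X\hbox{ is $(k-1)$-good}\ \Longrightarrow\ u_k\hbox{ is injective}.\leqno(3.1.2)$$
This needs proof only in the rational case. There the hypothesis gives $F_{k-1}\Gr^W_{n+r+i}\Hc_X=0$ for $i\ge1$. Duality and polarizability give $\Gr^W_{n+r-i}\Hc'_X\cong(\Gr^W_{n+r+i}\Hc_X)(i)$. So $F_k$ vanishes on $W_{n+r-1}\Hc'_X$, which proves (3.1.2).

Assume that $X\setminus\{x\}$ is $k$-good. For $q\le k$, the index
$$b_q={\rm ind}\,u_q=\dim{\rm Coker}\,u_q-\dim{\rm Ker}\,u_q$$
is then finite. Define $\sigma_p=\sigma_p(X,x)$ for $p\le k$ by
$$\textstyle\sum_p\sigma_pt^p\equiv(1-t)^{n+1}\sum_qb_qt^q\mod t^{k+1}.\leqno(3.1.3)$$
If $X$ is $(k-1)$-good but not $k$-good at $x$, then $\sigma_k=b_k>0$ by (3.1.1--2).

\hd{3.2. Semicontinuity.} We keep the assumption that $X\setminus\{x\}$ is $k$-good. Let $X$ be defined by $f_1,\dots,f_r$. Given functions $h_1,\dots,h_r$, define $\Xc=\{f_i+sh_i=0\}$ in a neighborhood of $(x,0)$ in $Y\times\C$, and let $X_{\tau}$ be its fiber over $s=\tau$.

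\hd{Lemma 3.2.} {\it If the $h_i$ vanish at $x$, then for general $\tau$ the fiber $X_{\tau}$ is $k$-good on a punctured neighborhood of $x$, and $\sigma_k(X,x)\ge\sigma_k(X_{\tau},x)$.}

\pf At first let the $h_i$ be arbitrary. Set $\M=\M_{\Xc}$, and let $V$ be its $V$-filtration along $s=0$, indexed so that $\partial_ss-\ga$ is nilpotent on $\Gr_V^{\ga}$. For $q\le k$, let $w_q$ be the restriction to $F_qV^1\M$ of the map $u_q$ of $\Xc$. Its source and target have no $s$-torsion. Since $sF_qV^1\M=F_qV^2\M$, its reduction modulo $s$ is a composite
$$\overline w_q:F_q(V^1\M/V^2\M)\twoheadrightarrow F_q\Gr_V^1\M\to O_q,$$
where $O_q$ refers to $X$. The description of $i^!$ and $i^*$ by vanishing cycles \cite[2.24]{Sa2} gives, in the two cases respectively, exact sequences
$$\begin{aligned}&0\to F_q\Gr^0_V\M\to F_q\Gr_V^1\M\to F_q\Hc_X\to0,\\&0\to F_q\Hc'_X\to F_q\Gr^1_V\M\to F_{q+1}\Gr^0_V\M\to0.\end{aligned}\leqno(3.2.1)$$
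They are compatible with the maps to $O_q$. This can be checked on the smooth locus of $X$, since $\Hc_X$ has no sections supported on $\Sing X$.

It follows that $\overline w_q$ is surjective on $X\setminus\{x\}$. By Nakayama's lemma, $w_q$ is surjective near $X\setminus\{x\}$ for all $q\le k$. It is then bijective there, by (3.1.1--2) for $\Xc$. Hence, near $(x,0)$, its kernel and cokernel are supported on this point and on finitely many curves $\Gamma\not\subset\{s=0\}$ through it.

Let $e_{\Gamma}\ge1$ be the intersection number of $\Gamma$ with $\{s=0\}$ at $(x,0)$, and let $(z_{\Gamma},\tau)$ be a general point of $\Gamma$. General fibers are noncharacteristic, so $w_q$ restricts to the map $u_q$ of $X_{\tau}$. Therefore
$${\rm ind}\,\overline w_q=\textstyle\sum_{\Gamma}e_{\Gamma}\,b_q(X_{\tau},z_{\Gamma}).$$

Let $\Phi=\Gr_V^0\M\oplus\bigoplus_{1<\ga<2}\Gr_V^{\ga}\M$, where in the rational case $F$ is shifted on $\Gr_V^0\M$ as in (3.2.1). This is a direct sum of modules of Hodge type. As $\overline w_q$ and $u_q$ are bijective outside $x$, (3.2.1) shows that $F_k\Phi$ is supported at $x$, and that
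$$b_q(X,x)={\rm ind}\,\overline w_q+\dim F_q\Phi.$$
Lemma 1.1 now gives
$$\sigma_k(X,x)\ge\textstyle\sum_{\Gamma}e_{\Gamma}\,\sigma_k(X_{\tau},z_{\Gamma}).\leqno(3.2.2)$$

If the $h_i$ are general constants, the general fiber is smooth and there are no curves $\Gamma$. So $\sigma_k\ge0$ for every germ for which it is defined. If the $h_i$ vanish at $x$, then either $\{x\}\times\C$ is one of the curves $\Gamma$, or the general fiber is $k$-good at $x$. In both cases the lemma follows from (3.2.2).\qed

\hd{Proposition 3.2.} {\it Assume that $X\setminus\{x\}$ is $k$-good and $X$ is not. Assume $d\ge2k-1$ in the du~Bois case, and $d\ge2k$ in the rational case. Then $\sigma_k(X,x)>0$.}

\pf Set $h=\sum_iy_if_i$ on $Y\times\C^r$, and
$$\kappa=\min\nolimits_{y\ne0}\alt_{h,(x,y)}-r+1.$$
By \cite[Thms.\,1.1, 1.3]{CDMO} and \cite[Thm.\,1.1]{CDM}, for $q\ge0$ the germ is $q$-du~Bois if and only if $\kappa\ge q+1$, and $q$-rational if and only if $\kappa>q+1$. The minimum is attained at a point $y_0$ of $K=\{y\mid\sum_iy_i\,df_i(x)=0\}$, since $h$ is smooth at the other points $(x,y)$. Let $\ell\in\mm$ be general. We use two kinds of deformation.

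If $\dim K\ge2$, choose $v\in\C^r$ orthogonal to $y_0$ but not to $K$, and replace $f_i$ by $f_i+\tau v_i\ell$. This lowers $\dim K$ by one. It adds to $h$ a product of two local coordinates at $(x,y_0)$. So $\kappa$ increases by at most $1$, by 1.1(c).

If $\dim K=1$, we may assume $y_0=(1,0,\dots,0)$. Then $X$ is the hypersurface $f_1=0$ in the smooth germ $f_2=\cdots=f_r=0$. If it is not an ordinary double point, replace $f_1$ by $f_1+\tau\ell^2$. This raises the rank of the Hessian, and $\kappa$ increases by at most $1/2$.

After finitely many steps, with $\tau$ general each time, we reach an ordinary double point. It has $\kappa=(d+1)/2$, so it is $(k-1)$-good by the assumption on $d$. Consider the first $(k-1)$-good germ in this chain. It is not $k$-good, since either it is $X$ or $\kappa$ has increased by at most $1$ in the last step. So it has $\sigma_k>0$, and Lemma 3.2 gives $\sigma_k(X,x)>0$.\qed

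\hd{3.3. Proof of Theorem 5.} Embed $X$ in a projective space $Y$, with normal bundle $N$. The unnormalized class is
$$M^{\un}_y(X)=td_*\Bigl(\Lambda_y\bigl(\Om^1_Y|_X-N^{\vee}\bigr)-\textstyle\sum_p[\underline\Om^p_X]\,y^p\Bigr),\leqno(3.3.1)$$
where the $\underline\Om^p_X$ are the du~Bois complexes, and $M_y(X)$ is given by (2). Put $t=-y$, and set
$$\Theta=(1-t)\,[\omega_Y]\,\Lambda_y(T_Y)\textstyle\sum_q\bigl([O_q]-[F_q\M_X]\bigr)t^q\ \in K_0(X)[[t]].$$
Since $O_q/O_{q-1}={\rm Sym}^qN\otimes\det N$, the $O_q$ contribute $[\omega_X]\Lambda_y(T_Y|_X-N)$ to $\Theta$. The $F_q\M_X$ contribute $-\sum_q[K_q(\M_X)]t^q$, and by \cite[2.4]{CDM}
$$K_q(\Hc_X)\cong R{\mathcal H}om(\underline\Om_X^q,\omega_X)[q],\qquad K_q(\Hc'_X)\cong\underline\Om_X^{d-q}[q].$$
Grothendieck duality acts by $(-1)^j$ on the part of degree $2j$ of $td_*$, see \cite[Ex.\,18.3.19]{Fu}. Hence
$$td_*(\Theta)_{2j}=(-1)^{d-j}M_y^{\un}(X)_{2j},\quad\hbox{respectively}\quad td_*(\Theta)_{2j}=y^dM^{\un}_{1/y}(X)_{2j}.$$
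By (2) and (2.1.4), the class of degree $2j$ in (5), respectively (6), is up to sign the coefficient of $t^k$ in $(1-t)^{-j}td_*(\Theta)_{2j}$.

Let $Z$ be the non-$k$-good locus and $\delta=\dim Z$. By (3.1.1--2), $\Theta$ comes from $K_0(Z)[[t]]$ modulo $t^{k+1}$. So this coefficient vanishes if $Z$ is empty or $j>\delta$.

For a $\delta$-dimensional component $S$ of $Z$, let $(X_S,x)$ be a general transversal slice. The $u_q$ commute with noncharacteristic restriction. As in Proposition 2.1, it follows from (3.1.3) that the coefficient for $j=\delta$ is $\sum_S\sigma_k(X_S,x)[S]$. Since $\dim X_S\ge c_X$, Proposition 3.2 shows that this is a nonzero effective cycle whenever the bound on $c_X$ holds. Its class in $H_{2\delta}(X,\Q)$ is therefore nonzero. The necessity of the bound on $c_X$ was recalled after (1).\qed

\sect{4. Optimality}
The first examples are cones. The last one is built on a non-projective threefold obtained by flops.

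\hd{4.1. Proof of Proposition 1.} The Fermat cubic in $\C^n$ has minimal exponent $n/3$, and its spectrum lies in $\frac13\Z$. For rational $w\in(0,\frac13)$ and $\al=n/3+w$, the sum over $(\al-w,\al]$ vanishes although $\alt_X\le\al$.

An ordinary double point in $\C^n$ has $c_X=n-1$ and $M_t^{\rm sp}(X)=\pm t^{n/2}$. It satisfies (7) for $\al\ge\frac n2+\frac13$. It satisfies the vanishing in (5) for $n=2k-1$ and that in (6) for $n=2k$. In each case the conclusion fails.

Finally, let $k\ge1$, and let $X_0$ be the Fermat cubic in $\C^{3k-1}$. It has exactly one spectral number below $k$, namely $k-\frac13$. Let $\sigma$ be the number of its spectral numbers in $[k,k+1)$, and let $X=X_0\times J$ with $J$ an abelian variety of dimension $\sigma$. Then $c_X=3k-2\ge2k-1$, and
$$M_y^{\un}(X)=\pm(1+y)^{\sigma}\,y^{k-1}(1-\sigma y+\cdots)\,[J].$$
The coefficient of $y^k$ vanishes, but $X$ is not $k$-du~Bois.\qed

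\hd{4.2. A pencil with homologically trivial base curve.} As in Hironaka's example, we produce an effective curve homologous to zero. We also need it to be the base locus of a pencil.

Let $S_0\subset(\PP^1)^4$ be a general hypersurface of multidegree $(2,2,2,2)$. The four hyperplane classes $h_i$ span $H^2(S_0,\Q)$. The projection forgetting the $i$th factor contracts 48 lines, lying over the common zeros of three general forms of multidegree $(2,2,2)$. These lines have normal bundle $\OO(-1)^2$, and their simultaneous flop is projective \cite[Thm.\,6.14]{KM}. All $4\cdot48$ lines are disjoint, since intersecting pairs of lines form a 4-dimensional family and impose 5 conditions.

Choose 12 lines for each $i$, and flop only the chosen lines $C$, obtaining curves $C'$. The resulting compact manifold $S$ is a smooth complete algebraic variety, since it is glued from Zariski open subsets of $S_0$ and of the four projective flops.

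Let $a,b$ be general sections of $\OO(1,1,1,1)$ on $S_0$. Their common zero locus $\Gamma$ is a smooth curve disjoint from the lines, with $h_i\cdot\Gamma=12$. They extend to sections of the corresponding line bundle $A$ on $S$. On the common blow-up, the pullbacks of $A$ and $\OO(1,1,1,1)$ differ by the exceptional divisor, and $a,b$ generate the ideal of that divisor near it. So $a,b$ generate the ideal of each $C'$ near $C'$, and
$$B=\{a=b=0\}=\Gamma\sqcup\textstyle\bigsqcup C'$$
as schemes. Since $h_i\cdot C'=-h_i\cdot C$, we get $h_i\cdot B=12-12=0$ for all $i$. Thus $c_1(A)^2=[B]=0$ in $H^4(S,\Q)$. The Koszul resolution of $\OO_B$ then gives
$${\rm ch}(\OO_B)=(1-e^{-c_1(A)})^2=0.\leqno(4.2.1)$$

\hd{4.3. Proof of Proposition 2.} Set $N=2k+4$ and $e=N+4$. Let $Y$ be the total space of $A^{\oplus N}$ over $S$, with tautological sections $z_1,\dots,z_N$ of the pullback of $A$. Let $P$ be a general form of degree $e$ in $a,b,z_1,\dots,z_N$ belonging to the ideal $(z_1,\dots,z_N)^2$, and set $X=\{P=0\}\subset Y$. By Bertini's theorem, $\Sing X$ is the zero section $S$.

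Along $B$ the multiplicity of $X$ is $e>\dim Y$, so $X$ is not du~Bois by 1.1(c). At a point of $S\setminus B$, the Hessian in $z$ is a value of a general symmetric matrix of binary forms in $a,b$. It has rank at least $N-1$, because symmetric matrices of corank at least 2 have codimension 3. By 1.1(c), the minimal exponent there is at least $(N-1)/2>k+1$. Thus $Z_{k+1}=B$.

Let $\Nc=\Gr_i^W\Vc_X^{\{\lambda\}}$, and let $\Nc_B$ be its submodule of sections supported on $B$. Locally $\Nc_B$ is a filtered direct factor, by the decomposition by strict support. The complementary factor contributes nothing to the $K^{[\be]}$ with $\be\le k+1$, since these are supported on $B$. Duality preserves the decomposition. By (2.1.1--2), the classes in Proposition 2 are therefore linear combinations of homogeneous parts of the classes $td_*[\Om_Y^j\otimes\Gr^F_q\Nc_B]$.

Near a point of $B$, a trivialization of $A$ makes $(a,b,z)$ a smooth morphism to $\C^{N+2}$. It identifies $\Gr_q^F\Nc_B$ with the pullback of the corresponding module $Q$ for the polynomial $P$, which has finite length. Since $P$ is homogeneous, $\B_P$ and the filtrations $F,V,W$ are $\C^*$-equivariant. So $Q$ is graded, and a change of trivialization acts through this grading.

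A graded composition series of $Q$ now gives a global filtration of $\Gr_q^F\Nc_B$ whose quotients are powers of $A|_B$. So $[\Om_Y^j\otimes\Gr^F_q\Nc_B]$ is a multiple of $[\OO_B]$ in the ring $K_0(S)$. Its Todd class vanishes by (4.2.1).\qed

\end{document}
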